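# Resilient functions with asymptotically optimal nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the largest nonlinearity $2^{n-1}-L(n,m)/2$ of an $m$-resilient Boolean function in $n$ variables. It has been known since 2000 that $L(n,m)\ge\max(2^{n/2},2^{m+2})$ for $m\le n-2$. The known constructions approach this bound only when $m/n$ is below about $1/4$ or above about $0.5789$. We show that $L(n,m)=(1+o(1))2^{n/2}$ whenever $m\le n/2-30\sqrt n\log_2 n$. For even $n$, the relative error is $\exp(-\Theta((n-2m)^2/n))$. Consequently, the largest order of resiliency of a strictly almost optimal function is $(1/2-o(1))n$. We also show that the bound is tight up to a factor $9n^2$ for all $n$ and $m\le n-2$, which determines the growth rate of $L(n,m)$ for every ratio $m/n$. Both results use partitions of $\mathbb F_2^n$ into affine subspaces with varying directions, as does the recent design of almost Maiorana-McFarland bent functions. For the first result, we combine these partitions with the reverse Minkowski theorem to turn a bent function into a resilient one.

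## 1 Introduction

Nonlinearity and resiliency are two basic criteria for Boolean functions used in stream ciphers. The first measures the distance to the affine functions. The second, which goes back to Siegenthaler [Sie], requires the function to stay balanced when any $m$ of its inputs are fixed. The criteria conflict: bent functions have the largest possible nonlinearity, but they are not even balanced. For background we refer to Carlet's monograph [Car].

Write $2^{n-1}-L(n,m)/2$ for the largest nonlinearity of an $m$-resilient function in $n$ variables. Parseval's identity and the bound found independently by Sarkar and Maitra [SM], Tarannikov [T1], and Zheng and Zhang [ZZ] give
$$L(n,m)\ge\max(2^{n/2},\,2^{m+2}),\qquad 0\le m\le n-2. \tag{1.1}$$
The problem of how close one can come to (1.1) has been approached from two sides.

For large $m$, Tarannikov [T1] proved that $L(n,m)=2^{m+2}$ when $m\ge(2n-7)/3$. The range was extended to $m\ge0.6n-1$ in [T2], to $m\ge(0.5902\ldots+o(1))n$ in [FT], and to $m\ge(0.5789\ldots+o(1))n$ in [T3].

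For small $m$, one looks for *strictly almost optimal* functions, that is, functions of nonlinearity greater than $2^{n-1}-2^{\lfloor n/2\rfloor}$. They are usually obtained by refining the Maiorana-McFarland concatenation of Camion et al. [CCCS]. The construction of Zhang and Xiao [ZX] works up to $m/n\approx1/4$, see [ZX, Remark 2]. It was developed further by Zhang and Pasalic [ZP] and recently by Wang et al. [WZTZ]. The ratio $1/4$ arises because most of the concatenated pieces are linear functions in $n/2$ variables, and these typically have weight $n/4$. Between the ratios $1/4$ and $0.5789$, we know of no earlier result that determines even the exponential growth rate of $L(n,m)$.

The purpose of this article is to settle the asymptotic form of this problem. Our main result, Theorem 5.3, states that
$$L(n,m)=(1+o(1))\,2^{n/2}\qquad\text{for } m\le n/2-30\sqrt n\log_2n .$$
By (1.1), this fails for $m\ge n/2-1$, so the range is optimal up to the lower order term. Theorem 3.4 shows that (1.1) is always tight up to a factor $9n^2$. Both proofs are probabilistic. They give no improvement for small $n$, and they do not decide when equality holds in (1.1).

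Our constructions use partitions into flats, as does the work of Kudin, Pasalic, Polujan, Zhang and Zhao [KPPZZ]. They describe almost Maiorana-McFarland bent functions through partitions of a vector space into flats, and show that one stays in the completed Maiorana-McFarland class whenever the flats share a direction. Our flats also have varying directions, but are of large dimension. Every flat carries a function whose Walsh transform vanishes at vectors of small weight, and the varying directions make the Walsh supports overlap very little. This already gives Theorem 3.4. For Theorem 5.3, we start from a bent function and use a sparse family of such flats to cancel its Walsh coefficients of small weight exactly.

Several ingredients are borrowed. Splitting the space according to the sum of two variables is closely related to Tarannikov's quasilinear pairs [T1]. Reserving a sparse structure to remove the final error is the absorption method, familiar from design theory [Kee]. Kuperberg, Lovett and Peled [KLP] proved the existence of orthogonal arrays by a probabilistic lattice argument. Their theorem needs the number of points to exceed a fixed power of the number of constraints, which fails for $m$ near $n/2$, and we use the reverse Minkowski theorem [RS] instead. For odd $n$ we also use Schmidt's theorem [Sch]; the case $m=0$ of our asymptotic formula is proved in that paper.

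Section 2 fixes the notation and states the results that we quote. In Section 3, we construct the partitions and derive the bound valid for all $m$. In Section 4, we show how linear conditions can be enforced by small corrections on a sparse set. These tools are combined in Section 5 to prove the main result, and Section 6 concludes the article.

## 2 Preliminaries

We write $\log$ for the logarithm to base 2, $\operatorname{wt}$ for the Hamming weight, and $c\le z$ for the coordinatewise order on binary vectors. For real functions on a finite set, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the standard inner product and norm, and $\|\psi\|_T$ is the norm of the restriction of $\psi$ to $T$. The indicator of a point $x$ is $e_x$. A function defined on a subset is extended by zero.

For $a\in\mathbb F_2^k$ let $\chi_a(x)=(-1)^{a\cdot x}$. The *Walsh transform* of $F\colon\mathbb F_2^k\to\mathbb R$ is $\widehat F(a)=\langle F,\chi_a\rangle$, and we put $\mathcal L(F)=\max_a|\widehat F(a)|$. We call $F$ *$t$-null* if $\widehat F(a)=0$ whenever $\operatorname{wt}(a)\le t$. This condition is empty for $t<0$.

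Boolean functions are identified with their sign functions $f\colon\mathbb F_2^n\to\{\pm1\}$. The nonlinearity of $f$ is $2^{n-1}-\mathcal L(f)/2$, and $f$ is *bent* if $\mathcal L(f)=2^{n/2}$. It is *$m$-resilient* if and only if it is $m$-null [Car]. Thus $L(n,m)$ is the minimum of $\mathcal L(f)$ over all $m$-null Boolean functions on $\mathbb F_2^n$.

**Theorem 2.1** ([Sch]). *The minimum of $\mathcal L(f)$ over all Boolean functions on $\mathbb F_2^n$ is $(1+o(1))2^{n/2}$.*

### 2.1 Tools from probability and from the geometry of numbers

We use Hoeffding's inequality, and Bernstein's inequality in the following form. If $X_i$ are independent with mean zero, $|X_i|\le B$ and $\sum\mathbb EX_i^2\le B^2$, then for $n\ge3$
$$\Pr\Big(\Big|\sum X_i\Big|>n^2B\Big)\le2e^{-n^2}. \tag{2.1}$$

The determinant of a lattice is its covolume in its own real span, and the zero lattice has determinant 1. We need two standard facts. First, for a rational subspace $V\subseteq\mathbb R^I$, the lattices $\mathbb Z^I\cap V$ and $\mathbb Z^I\cap V^\perp$ have equal determinants. Second, for sublattices $A,B\subseteq\mathbb Z^I$ one has (see [Gra])
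$$\det(A+B)\det(A\cap B)\le\det A\,\det B. \tag{2.2}$$

**Theorem 2.2** ([RS, Theorem 1.2]). *Let $A$ be a lattice of rank $k\ge1$ all of whose sublattices have determinant at least 1. Then $\sum_{y\in A}e^{-\pi t^2\|y\|^2}\le3/2$ for $t=10(\ln k+2)$.*

## 3 Partitions of $\mathbb F_2^n$ into flats with varying directions

In this section, we describe the partitions used throughout the article and show that their directions can be well spread. We then concatenate affine functions along such a partition. Finally, we express resiliency through sums over its flats.

### 3.1 Pair trees

**Definition 3.1.** A *pair tree* of depth $h\le n/2$ has as nodes the binary strings $v$ of length (or *depth*) at most $h$. Each node of depth less than $h$ is labelled with two distinct coordinates $p_v,q_v\in\{1,\dots,n\}$ that do not occur at its proper ancestors. We put $X_\varnothing=\mathbb F_2^n$ and
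$$X_{vi}=\{x\in X_v: x_{p_v}+x_{q_v}=i\},\qquad i\in\mathbb F_2 .$$

Let $v$ have depth $j$, and let $(p_1,q_1),\dots,(p_j,q_j)$ be the pairs at its proper ancestors, starting from the root. A point $x\in X_v$ is determined by $z=(x_{p_1},\dots,x_{p_j})$ and by the vector $y\in\mathbb F_2^{n-2j}$ of its coordinates outside these pairs. Fixing $y$ gives a $j$-dimensional flat, which we call a *cell* of $v$. We identify the set of cells of $v$ with $\mathbb F_2^{n-2j}$.

The cells of depth $j$ partition $\mathbb F_2^n$, and a cell of depth $j+1$ is the union of two cells of depth $j$. Hence any two cells are nested or disjoint.

We say that $a\in\mathbb F_2^n$ *splits* the pair $(p,q)$ if $a_p\ne a_q$, and we put $\operatorname{sp}_v(a)=(a_{p_i}+a_{q_i})_{i\le j}$. On $X_v$ we have
$$\chi_a(x)=\pm(-1)^{\operatorname{sp}_v(a)\cdot z}\,\chi_{a'}(y), \tag{3.1}$$
where $a'$ is the restriction of $a$ to the $y$-coordinates and the sign depends only on $a$ and $v$.

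**Lemma 3.2.** *For $n\ge2$ and $h\le n/2$ there is a pair tree of depth $h$ with the following property. For every $a\in\mathbb F_2^n$, every node $u$ and every $j$, at most $16n^3$ descendants $v$ of $u$ of depth $j$ are such that $a$ splits all pairs on the path from $u$ (included) to $v$ (excluded).*

*Proof.* Choose every pair uniformly among the available coordinates. Fix $a,u,j$, and let $Z_i$ count the nodes of depth $i$ with the stated property. At depth $i$ there are $k_i=n-2i$ available coordinates, so a pair is split with probability at most $k_i/(2(k_i-1))$. A counted node has two counted children if its pair is split, and none otherwise. For $0\le t\le1/2$ we have $e^{2t}-1\le2t(1+2t)$, and hence
$$\mathbb E\,e^{tZ_{i+1}}\le\mathbb E\exp\Big(t(1+2t)\frac{k_i}{k_i-1}Z_i\Big).$$

Put $t_j=1/(4n^2)$ and $t_i=t_{i+1}(1+2t_{i+1})k_i/(k_i-1)$. Since $\prod_{k=2}^nk/(k-1)=n$ and $(1+1/n)^{n/2}<2$, downward induction gives $t_i\le1/(2n)$. Thus $\mathbb Ee^{t_jZ_j}\le2$ and $\Pr(Z_j>16n^3)\le2e^{-4n}$. There are at most $2^{3n/2+1}(n/2+1)$ triples $(a,u,j)$, so a union bound finishes the proof. ∎

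**Remark 3.3.** If all nodes of equal depth carry the same pair, then the cells of each depth are the cosets of one subspace. This is a trivial partition in the terminology of [KPPZZ], and some vector $a$ then splits every pair of the tree. Varying the directions reduces the overlap from exponential to polynomial.

### 3.2 Concatenating affine functions along a pair tree

**Theorem 3.4.** *For all $0\le m\le n-2$,*
$$\max(2^{n/2},2^{m+2})\le L(n,m)\le9n^2\max(2^{n/2},2^{m+2}).$$
*In particular, if $m/n\to\alpha$, then $\frac1n\log L(n,m)\to\max(1/2,\alpha)$.*

*Proof.* The lower bound is (1.1). First let $n=2k$, and take a tree of depth $k$ from Lemma 3.2. For each leaf $v$, define $f=\varepsilon_v(-1)^{z_1+\dots+z_k}$ on $X_v$, with independent uniform signs $\varepsilon_v$. By (3.1),
$$\widehat f(a)=2^k\sum_{v:\ \operatorname{sp}_v(a)=(1,\dots,1)}\pm\varepsilon_v .$$
The sum is empty if $\operatorname{wt}(a)<k$, so $f$ is $(k-1)$-resilient. It always has at most $16n^3$ terms. By Hoeffding's inequality, its absolute value exceeds $6n^2$ with probability at most $2e^{-9n/8}<2^{-n}$. Hence $L(2k,k-1)\le6(2k)^22^k$.

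Now let $m+1\ge n/2$ and put $k=n-m-1$. Multiplying the function above by the parity of $n-2k$ new variables gives an $m$-resilient function, and shows that $L(n,m)\le6n^22^{m+1}$. If $m+1<n/2$, then $L(n,m)\le L(n,\lceil n/2\rceil-1)\le9n^22^{n/2}$. ∎

### 3.3 A sufficient condition for resiliency

Fix $r\ge1$ with $m+r\le n/2$, and a pair tree of depth $m+r$. Let $v$ be a node of depth $j$ and let $c\in\mathbb F_2^j$. For $F\colon\mathbb F_2^n\to\mathbb R$, define a function on the cells of $v$ by
$$F_{v,c}(y)=\sum_{z\ge c}F(z,y).$$

**Definition 3.5.** A *type* is a binary string of weight at most $m$ that has exactly $r$ zeros and ends with a zero. A *stage* is a pair $(v,c)$ consisting of a node and a type of the same length. This length is the *depth* of the stage.

For instance, when $r=2$ and $m=1$ the types are $00$, $010$ and $100$. In general there are at most $n^r$ types, and no type is a proper prefix of another.

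**Lemma 3.6.** *If $F_{v,c}$ is $(m-\operatorname{wt}(c))$-null for every stage $(v,c)$, then $F$ is $m$-null.*

*Proof.* Let $v$ have the pair $(p,q)$, and write a vector in $\mathbb F_2^{n-2j}$ as $(a_p,a_q,a')$. From $(-1)^{x_p}=1-2x_p$ we get
$$\widehat{F_{v,c}}(a_p,a_q,a')=\sum_{i\in\mathbb F_2}(-1)^{a_qi}\Big(\widehat{F_{vi,c0}}(a')-2\cdot1_{a_p\ne a_q}\,\widehat{F_{vi,c1}}(a')\Big).$$
So $F_{v,c}$ is $t$-null if both $F_{vi,c0}$ are $t$-null and both $F_{vi,c1}$ are $(t-1)$-null.

Consider the strings $c$ of weight at most $m$ with fewer than $r$ zeros. They have length less than $m+r$. Each of $c0$ and $c1$ is again such a string, or is a type, or has weight $m+1$. By downward induction on the length, $F_{v,c}$ is $(m-\operatorname{wt}(c))$-null for all these $c$. The empty string gives the claim. ∎

## 4 Correcting a function on a sparse set

At each stage we will have to make an integer function null by adding small integers on a sparse set. We treat the integrality and the size of the correction separately. From now on, $n$ is sufficiently large.

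### 4.1 Integer corrections

The next lemma enlarges the space $V$ of constraints slightly, to a space $W$. Any real solution for $W$ can then be rounded to an integer solution for $V$.

**Lemma 4.1.** *Let $|I|\le2^n$, and let $V\subseteq\mathbb R^I$ be spanned by $D$ vectors with entries $\pm1$. There are a set $T_0\subseteq I$ and a subspace $W\subseteq\mathbb R^I$, with $\dim W\le|T_0|\le2nD$, that have the following property.*

*Let $T_0\subseteq T\subseteq I$. Let $G\in\mathbb Z^I$ vanish on $T$, let $\beta\in\mathbb R^T$, and assume $G+\beta\perp W$. Then, for every family $\Psi$ of at most $4^n$ vectors, there is $w\in\mathbb Z^T$ such that*
$$G+w\perp V\qquad\text{and}\qquad|\langle w-\beta,\psi\rangle|\le n^2\|\psi\|_T\quad(\psi\in\Psi).$$

*Proof.* Call a lattice $A\subseteq\mathbb Z^I$ *tame* if it minimizes $\Phi_2(A')=\log\det A'-2\operatorname{rank}A'$ among its own sublattices $A'$. If $A$ is tame, then (2.2) gives $\Phi_2(A+B)\le\Phi_2(B)$ for every $B$. So if $A_1,A_2$ are tame and $B\subseteq A_1+A_2$, then
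$$\Phi_2(B)\ge\Phi_2(B+A_1)\ge\Phi_2(A_1+A_2).$$
Thus sums of tame lattices are tame.

*Choice of $T_0$.* Put $\Phi_1(A)=\log\det A-\operatorname{rank}A$. For $T\subseteq I$, let $\Lambda_T=\mathbb Z^T\cap V^\perp$, and let $\mu(T)$ be the minimum of $\Phi_1$ over the sublattices of $\Lambda_T$. The lattice $\Lambda_T$ has rank at least $|T|-D$. Its determinant is at most $2^{nD/2}$, by Hadamard's inequality applied to the orthogonal lattice. Hence $\mu(T)+|T|\le nD$.

Choose $T_0$ to maximize $\mu(T)+|T|/2$. Comparison with the empty set gives $|T_0|\le2nD$.

*Choice of $W$.* For $x\notin T_0$, let $\Gamma_x$ attain $\mu(T_0\cup\{x\})$, and put $B_x=\Gamma_x\cap\mathbb Z^{T_0}$. Then
$$\Phi_1(\Gamma_x)\le\mu(T_0)-\tfrac12\qquad\text{and}\qquad\Phi_1(B_x)\ge\mu(T_0).$$
So $\Gamma_x=B_x+\mathbb Z\gamma_x$ for a vector $\gamma_x$ with $\gamma_x(x)\ge1$, and
$$\Phi_1(\Gamma_x)\ge\Phi_1(B_x)+\log\gamma_x(x)-1 .$$
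It follows that $\gamma_x(x)=1$ and $\Phi_1(B_x)\le\mu(T_0)+1/2$.

The lattice $\Gamma_x$ is tame because it minimizes $\Phi_1$ among its sublattices. The lattice $B_x$ is tame as well: passing to a sublattice of smaller rank lowers $\Phi_1$ by at most $1/2$, and so increases $\Phi_2$. Therefore
$$\Gamma_T=\sum_{x\notin T_0}B_x+\sum_{x\in T\setminus T_0}\Gamma_x\subseteq\Lambda_T$$
is tame for every $T\supseteq T_0$. Let $W=\Gamma_I^\perp$. The vectors $\gamma_x$ are independent, so $\dim W\le|T_0|$.

*Rounding.* The vector $\gamma=\sum_{x\notin T}G(x)\gamma_x\in\Gamma_I$ agrees with $G$ outside $T$. So $u=G+\beta-\gamma$ lies in the span of $\Gamma_I$ and is supported on $T$. The coefficient of $\gamma_x$ in $u$ equals $u(x)$, and hence $u$ lies in the span of $\Gamma_T$. For any $\xi\in\Gamma_T-u$, the vector $w=\beta+\xi$ belongs to $\mathbb Z^T$ and satisfies $G+w\in\Gamma_I\subseteq V^\perp$.

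It remains to choose $\xi$, and we may assume $\Gamma_T\neq0$. We use the usual smoothing argument, as in [MR]. A primitive sublattice $A$ of the dual lattice $\Gamma_T^*$ satisfies
$$\det A=\det(\Gamma_T\cap A^\perp)/\det\Gamma_T\ge4^{-\operatorname{rank}A},$$
because $\Gamma_T$ is tame. Theorem 2.2, applied to $4\Gamma_T^*$, gives $\sum_{y\in\Gamma_T^*}e^{-\pi\kappa^2\|y\|^2}\le3/2$ for $\kappa=40(n+2)$. By Poisson summation, the sums of $e^{-\pi\|\xi\|^2/\kappa^2}$ over any two cosets of $\Gamma_T$ in its span differ by a factor of at most 3.

Choose $\xi\in\Gamma_T-u$ with probability proportional to $e^{-\pi\|\xi\|^2/\kappa^2}$. Completing the square gives $\mathbb Ee^{\langle\xi,\psi\rangle}\le3e^{\kappa^2\|\psi\|_T^2/(4\pi)}$ for all $\psi$. Hence
$$\Pr\big(|\langle\xi,\psi\rangle|>n^2\|\psi\|_T\big)\le6e^{-\pi n^4/\kappa^2}<4^{-n},$$
and a union bound applies. ∎

### 4.2 Real corrections with small Walsh transform

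For a positive weight $\sigma$ on $I$, put $\|\theta\|_\sigma^2=\sum_x\sigma(x)^2\theta(x)^2$. Given a subspace $Y\subseteq\mathbb R^I$, let $\pi_\sigma$ be the projection onto $Y$ that is orthogonal for this norm. The first lemma is a form of the familiar removal of points of high leverage.

**Lemma 4.2.** *Let $Y\subseteq\mathbb R^I$ and $0<\lambda\le1/2$. There is $H\subseteq I$, with $|H|\le2\lambda^{-1}\ln(1/\lambda)\dim Y$, such that the following holds. If $\sigma=\sqrt\lambda$ on $H$ and $0<\eta_0\le\sigma\le1$ outside $H$, then for all $\theta\in Y$*
$$|\theta(x)|\le\frac{\sqrt\lambda}{\eta_0}\|\theta\|_\sigma\quad(x\notin H),\qquad\qquad\|\pi_\sigma e_x\|_\sigma\le\frac{\sqrt\lambda}{\eta_0}\quad(x\in I).$$

*Proof.* Consider the quadratic form $q_H(\theta)=\lambda\|\theta\|_H^2+\|\theta\|_{I\setminus H}^2$ on $Y$, and start with $H=\varnothing$. As long as some $x\notin H$ and $\theta\in Y$ satisfy $\theta(x)^2>\lambda q_H(\theta)$, add $x$ to $H$. This subtracts the rank one form $(1-\lambda)\theta(x)^2$, and so multiplies the determinant by at most $1-\lambda/2$. The determinant starts at 1 and is never below $\lambda^{\dim Y}$. This bounds $|H|$.

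At the end, the first inequality follows from $q_H(\theta)\le\|\theta\|_\sigma^2/\eta_0^2$. For $x\notin H$, the second follows from the first, since $\|\pi_\sigma e_x\|_\sigma^2=\sigma(x)^2(\pi_\sigma e_x)(x)$. For $x\in H$, it follows from $\|e_x\|_\sigma=\sqrt\lambda$. ∎

For the rest of the article, $Q\ge n^2$ is a parameter, and
$$\eta=Q^{-5},\qquad\lambda=Q^{-46}.$$
The set of Lemma 4.2 then has size at most $Q^{47}\dim Y$. The next lemma moves a bounded function to a sparse set. Its proof follows the sampling method for subspaces of $\ell_1$ [Tal].

**Lemma 4.3.** *Let $I\subseteq\mathbb F_2^k$ with $k\le n$, and put $M=2^k$. Let $Y\subseteq\mathbb R^I$, and let $H$ be given by Lemma 4.2. There is a set $T_1$ with $H\subseteq T_1\subseteq I$ and $|T_1|\le|H|+2Q^{-12}M$ such that, for every $\beta\in\mathbb R^I$, some $\beta'\in\mathbb R^{T_1}$ satisfies*
$$\beta'-\beta\perp Y,\qquad\|\beta'\|_\infty\le2Q^{12}\|\beta\|_\infty,\qquad\mathcal L(\beta'-\beta)\le Q^{13}\sqrt M\,\|\beta\|_\infty .$$

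*Proof.* Put $\tau=Q^{-12}$ and $K=Q^{13}\sqrt M$. Let $\delta_x$, for $x\in I\setminus H$, be independent indicators of mean $\tau$, and let $T_1=H\cup\{x:\delta_x=1\}$. For $\theta\in Y$ and $\alpha\in\mathbb R^{\mathbb F_2^k}$, write $u=\theta+\sum_a\alpha_a\chi_a|_I$. We claim that, with probability at least $4/5$, all $\theta$ and $\alpha$ satisfy
$$\|u\|_1\le\frac2\tau\sum_{x\in T_1}|u(x)|+K\|\alpha\|_1. \tag{4.1}$$

Let $\mathcal F$ be the set of these $u$ with $\|u\|_1\le1$ and $K\|\alpha\|_1\le1$. If (4.1) fails, then scaling to $\|u\|_1=1$ shows that
$$Z=\sup_{u\in\mathcal F}\sum_{x\notin H}(1-\delta_x/\tau)|u(x)|$$
exceeds $1/2$. By symmetrization and the contraction principle [LT, Chapters 4 and 6],
$$\mathbb EZ\le\frac2\tau\,\mathbb E\sup_{u\in\mathcal F}\langle\varepsilon,u\rangle,$$
where $\varepsilon$ consists of independent uniform signs on $I\setminus H$ and vanishes on $H$.

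Let $\pi=\pi_\sigma$, with $\sigma=\sqrt\lambda$ on $H$ and $\sigma=1$ elsewhere. Since $u-\pi u=\sum_a\alpha_a(\chi_a-\pi\chi_a)$, every $u\in\mathcal F$ satisfies
$$\langle\varepsilon,u\rangle\le\max_x|\langle\varepsilon,\pi e_x\rangle|+K^{-1}\max_a|\langle\varepsilon,\chi_a-\pi\chi_a\rangle| .$$
On $I\setminus H$, the vectors in the two maxima have norms at most $\sqrt\lambda$ and $\sqrt M$, respectively. Each expected maximum is at most $\sqrt{2\ln(2M)}\le n$ times this norm. Hence $\mathbb EZ\le2nQ^{12}(Q^{-23}+Q^{-13})\le1/10$. As $Z\ge0$, the claim follows from Markov's inequality.

The bound on $|T_1|$ holds with probability at least $1/2$, so we can fix $T_1$ with both properties. Assume $\|\beta\|_\infty=1$. By (4.1) and the Hahn-Banach theorem, the functional $(\theta,\alpha)\mapsto\langle\beta,u\rangle$ can be written as $\langle\beta',u\rangle+\langle\gamma,\alpha\rangle$, where $\beta'\in\mathbb R^{T_1}$, $\|\beta'\|_\infty\le2/\tau$ and $\|\gamma\|_\infty\le K$. Taking $\alpha=0$ gives $\beta'-\beta\perp Y$. Taking $\theta=0$ and $\alpha=e_a$ gives $\widehat\beta(a)-\widehat{\beta'}(a)=\gamma_a$. ∎

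**Proposition 4.4.** *Let $I\subseteq\mathbb F_2^k$ with $k\le n$, and put $M=2^k$. Let $Y\subseteq\mathbb R^I$ and $T_0\subseteq I$ satisfy $\dim Y,|T_0|\le Q^{-98}M$. There is a set $T$, with $T_0\subseteq T\subseteq I$ and $|T|\le Q^{-11}M$, such that the following holds for $J=I\setminus T$.*

*For every $\sigma\colon J\to[\eta,1]$ with $\sum_J\sigma^2\le2\eta^2M$, there is a family $\Theta\subseteq Y$ of at most $2M$ vectors such that:*

*a) every $\theta\in\Theta$ satisfies $\sum_J\sigma^2\theta^2\le1$ and $\max_J|\theta|\le1$;*

*b) if $G\in\mathbb R^J$ and $|\langle G,\theta\rangle|\le Q$ for all $\theta\in\Theta$, then some $\beta\in\mathbb R^T$ satisfies*
$$G+\beta\perp Y,\qquad\|\beta\|_\infty\le1,\qquad\mathcal L(\beta)\le3Q^{-4}\sqrt M .$$

*Proof.* Take $H$ and $T_1$ from the two preceding lemmas, and put $T=T_0\cup T_1$. Since $|H|\le Q^{-51}M$, the bound on $|T|$ holds. Extend $\sigma$ by $\sqrt\lambda$ on $H$ and by $\eta$ on $T\setminus H$, so that $\sum_I\sigma^2\le3\eta^2M$.

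Let $\Theta$ consist of the nonzero vectors among the $\pi_\sigma e_x$ and the $\pi_\sigma\chi_a$, each scaled to have $\|\cdot\|_\sigma=1$. Then a) follows from Lemma 4.2.

For b), define $\beta_0\in\mathbb R^I$ by $\langle\beta_0,\psi\rangle=-\langle G,\pi_\sigma\psi\rangle$. Then $G+\beta_0\perp Y$, and
$$\|\beta_0\|_\infty\le Q\sqrt\lambda/\eta=Q^{-17},\qquad|\widehat{\beta_0}(a)|\le Q\|\chi_a\|_\sigma\le2Q^{-4}\sqrt M .$$
Applying Lemma 4.3 to $\beta_0$ gives the required $\beta$. ∎

## 5 Turning bent functions into resilient functions

We first show that a Boolean function can be made resilient at almost no cost, provided that it has small correlation with a fixed family of test functions. We then find a bent function with this property.

### 5.1 The correction theorem

**Theorem 5.1.** *Let $n$ be sufficiently large, let $0\le m\le n/2-30\sqrt n\log n$, and put $\Delta=(n-2m)^2/n$. There is a family $\Theta_*$ of at most $4^n$ real functions on $\mathbb F_2^n$ with the following property. If a Boolean function $b$ satisfies*
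$$|\langle b,\psi\rangle|\le n^3\|\psi\|\qquad(\psi\in\Theta_*), \tag{5.1}$$
*then there is an $m$-resilient Boolean function $f$ with $\mathcal L(f)\le\mathcal L(b)+e^{-\Delta/250}\,2^{n/2}$.*

*Proof.* Put
$$N=2^n,\qquad r=\lceil3\log n\rceil,\qquad g=n/2-m-r,\qquad Q=e^{g^2/(50n)}.$$
Since $0.45(n-2m)\le g\le n/2$, we have
$$2^{2r^2}\le e^{\Delta/250}\le Q\le e^{n/200}.$$
In particular, $n^r\le Q^{1/6}$, and every fixed power of $n$ is eventually below $Q^{1/6}$.

Fix a tree of depth $m+r$ from Lemma 3.2, and order the stages so that their depths do not decrease. Throughout the proof, $s=(v,c)$ is a stage of depth $j$, and $t=(u,d)$ is a stage of depth $\ell$. We write $M_s=2^{n-2j}$ for the number of cells of $v$. Note that $\operatorname{wt}(c)=j-r$.

We reserve cells for the stages from last to first. We then define $f$ outside these cells, and finally fill them in from first to last.

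**Step 1: the reserved cells.** Suppose that cells have been reserved for all stages later than $t$. Let $I_t$ be the set of cells of $u$ that lie in none of them.

Let $V_t\subseteq\mathbb R^{I_t}$ be spanned by the restrictions of the characters of weight at most $m-\operatorname{wt}(d)=(n-2\ell)/2-g$. By Hoeffding's inequality, there are at most $e^{-2g^2/n}M_t=Q^{-100}M_t$ such characters. Lemma 4.1 gives a set $T_{0,t}$ and a space $W_t$.

Let $s$ be a stage whose node $v$ is a proper descendant of $u$, and let $\theta$ be a function on the cells of $v$. A *lift* of $\theta$ is a function on $I_t$ of the form
$$C'\mapsto\theta(C)\,\varphi(z_{\ell+1},\dots,z_j).$$
Here $C$ is the cell of $v$ containing $C'$, and $\varphi$ is any real function of these coordinates, which are constant on $C'$. A lift is zero on the cells outside $X_v$.

Let $Y_t$ be spanned by $W_t$ and all lifts of elements of all such spaces $W_s$. For each type of length $j$ there are $2^{j-\ell}$ nodes $v$, and the functions $\varphi$ form a space of dimension $2^{j-\ell}$. Since $4^{j-\ell}M_s=M_t$, we get
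$$\dim Y_t\le(n^r+1)\,2nQ^{-100}M_t\le Q^{-98}M_t .$$
Apply Proposition 4.4 to $Y_t$ and $T_{0,t}$. The resulting set $T_t$ is the set of cells *reserved for $t$*, and we put $J_t=I_t\setminus T_t$.

The reserved cells are pairwise disjoint, and their union $U$ has size at most $n^rQ^{-11}N$. For $s$ and $t$ as above, every cell of $I_t$ inside $X_v$ lies in a cell of $J_s$. A lift of a lift is therefore again a lift, so
$$\text{every lift of an element of }Y_s\text{ belongs to }Y_t. \tag{5.2}$$

**Step 2: the test functions.** For $\theta\in Y_s$, define $\theta^\sharp\colon\mathbb F_2^n\to\mathbb R$ by
$$\theta^\sharp(x)=(-2)^{r-j}(-1)^{c\cdot z}\,\theta(C)\qquad(x\in C\in J_s),$$
and let it vanish elsewhere. As $s$ and $\theta$ vary, these functions span a space $E$ of dimension at most $Q^{-97}N$.

Apply Lemma 4.2 to $E$ in the coordinates given by the orthonormal basis $\chi_a/\sqrt N$. We obtain a set $S$ of at most $Q^{-50}N$ vectors $a$. Let $\pi$ be the corresponding projection onto $E$, with weight 1 outside $S$. Let $P$ be the ordinary orthogonal projection onto the span of the $\chi_a$ with $a\notin S$, and put $R=P(\mathrm{Id}-\pi)$. Then
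$$R(E)=0,\qquad\|R\psi\|\le\|\psi\|,\qquad\|P\pi\chi_a\|\le\sqrt{\lambda N}. \tag{5.3}$$
Indeed, the weighted norm of any $\psi$ lies between $\|P\psi\|$ and $\|\psi\|$, and $\mathrm{Id}-\pi$ does not increase it.

The operator $\mathrm{Id}-R=(\mathrm{Id}-P)+P\pi$ has norm at most 2 and rank at most $2Q^{-50}N$. So the set
$$H_*=\{x\notin U:\|(\mathrm{Id}-R)e_x\|>Q^{-11}\}$$
has size at most $8Q^{-28}N$. Put $U'=U\cup H_*$, so that $|U'|\le\eta^2N$.

For $C\in J_s$, define
$$\sigma_s(C)^2=\max\Big(\eta^2,\ \sum_{C'}\big(|C'|/|C|\big)^2\Big), \tag{5.4}$$
where $C'$ runs over the reserved cells contained in $C$ and over the single points of $H_*\cap C$. These sets are disjoint, so $\sigma_s\le1$. The reserved cells that occur belong to stages $t$ earlier than $s$ whose node is $v$ or an ancestor of $v$. There are at most $n^r$ such stages, and $4^{\ell-j}|T_t|\le Q^{-11}M_s$. Hence
$$\sum_{J_s}\sigma_s^2\le(\eta^2+n^rQ^{-11}+8Q^{-28})M_s\le2\eta^2M_s .$$

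Let $\Theta_s\subseteq Y_s$ be the family that Proposition 4.4 gives for $\sigma_s$. These families have at most $2n^rN$ members in total. By (5.4) and part a) of that proposition,
$$\|\theta^\sharp\|_{U'}^2=4^r\sum_{C\in J_s}\theta(C)^2\frac{|C\cap U'|}{|C|^2}\le4^r\qquad(\theta\in\Theta_s). \tag{5.5}$$

We let $\Theta_*$ consist of all the functions
$$(\mathrm{Id}-R)e_x,\qquad P\pi\chi_a,\qquad R(\chi_a1_{U'}),\qquad R(\theta^\sharp1_{U'})\quad(\theta\in\textstyle\bigcup_s\Theta_s).$$
It has at most $4^n$ members. From now on, $b$ satisfies (5.1).

**Step 3: the values outside $U$.** Define $F$ by $\langle F,\psi\rangle=\langle b,R\psi\rangle$. By (5.1) and (5.3), we have $F\perp E$ and $\mathcal L(F)\le\mathcal L(b)+n^3\sqrt{\lambda N}$. Moreover, $|F(x)-b(x)|\le n^3Q^{-11}\le\eta^2$ for $x\notin U'$.

Let $\bar f_0$ equal $F/(1+\eta^2)$ outside $U'$ and zero on $U'$. By (5.1), (5.3) and (5.5),
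$$\mathcal L(\bar f_0)\le\mathcal L(b)+2n^3\eta\sqrt N,\qquad|\langle\bar f_0,\theta^\sharp\rangle|\le|\langle F,\theta^\sharp1_{U'}\rangle|\le n^32^r\quad(\theta\in\Theta_s).$$

For $x\notin U$, choose $f_0(x)\in\{\pm1\}$ independently with mean $\bar f_0(x)$, and put $f_0=0$ on $U$. The variance is 1 on $H_*$ and at most $4\eta^2$ elsewhere. So (2.1) applies to $\langle f_0-\bar f_0,\chi_a\rangle$ with $B=3\eta\sqrt N$. It applies to $\langle f_0-\bar f_0,\theta^\sharp\rangle$ with $B=3\cdot2^r$, since $|\theta^\sharp|\le2^r$ and the total variance is at most $4\eta^2\|\theta^\sharp\|^2+\|\theta^\sharp\|_{U'}^2\le5\cdot4^r$. We can therefore fix $f_0$ so that
$$\mathcal L(f_0)\le\mathcal L(b)+3n^3\eta\sqrt N,\qquad|\langle f_0,\theta^\sharp\rangle|\le2n^32^r\quad(\theta\in\textstyle\bigcup_s\Theta_s). \tag{5.6}$$
Set $f=f_0$ outside $U$.

**Step 4: the values on the reserved cells.** Write $t\prec s$ if $u$ is a proper ancestor of $v$ and $d\le(c_1,\dots,c_\ell)$. In that case, for $\theta\in\Theta_s$, let $\theta^t$ be the lift of $\theta$ with
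$$\varphi=(-2)^{\ell-j}(-1)^{c_{\ell+1}z_{\ell+1}+\dots+c_jz_j}.$$
By (5.2) we have $\theta^t\in Y_t$, and by (5.4) we have $\|\theta^t\|_{T_t}\le1$.

We treat the stages in order. When stage $t$ is reached, $f$ is already defined on all cells of $J_t$. Let $G_t$ be the restriction of $\frac12f_{u,d}$ to $J_t$. It takes integer values, because $f_{u,d}$ is a sum of $2^r$ signs. We show in Step 5 that
$$|\langle G_t,\theta\rangle|\le Q\qquad(\theta\in\Theta_t). \tag{5.7}$$

Given this, Proposition 4.4 provides $\beta_t\in\mathbb R^{T_t}$ with $G_t+\beta_t\perp Y_t$. Apply Lemma 4.1, with $\Psi$ consisting of the unit vectors, the characters, and the functions $\theta^t$. We obtain $w_t\in\mathbb Z^{T_t}$ such that
$$G_t+w_t\perp V_t,\qquad\|w_t\|_\infty\le n^2+1,\qquad\mathcal L(w_t)\le4Q^{-4}\sqrt{M_t}, \tag{5.8}$$
$$|\langle G_t+w_t,\theta^t\rangle|=|\langle w_t-\beta_t,\theta^t\rangle|\le n^2\qquad(t\prec s,\ \theta\in\Theta_s). \tag{5.9}$$

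Let $z^\circ\in\mathbb F_2^r$ consist of the coordinates $z_i$ with $d_i=0$. On each cell $C'\in T_t$ we put
$$f=(-1)^{\operatorname{wt}(d)+d\cdot z}\,h_{C'}(z^\circ), \tag{5.10}$$
where $h_{C'}\colon\mathbb F_2^r\to\{\pm1\}$ has sum $2w_t(C')$. Such functions exist because $2^r\ge2(n^2+1)$. This choice has two properties.

(i) We have $f_{u,d}(C')=2w_t(C')$.

(ii) If $(u',d')$ is an earlier stage, then $f_{u',d'}$ vanishes on every cell of $u'$ contained in $C'$.

Property (i) is immediate. In (ii), the existence of such a cell forces $d'\neq d$. Both types have exactly $r$ zeros and end with a zero, so some position $i$ has $d'_i=0$ and $d_i=1$. Changing $z_i$ preserves the range of summation and changes the sign of $f$.

Choose the functions $h_{C'}$ independently and uniformly, subject to their sums. Let $f_t$ be the restriction of $f$ to the cells of $T_t$. Its mean $\bar f_t$ equals $2^{1-r}w_t(C')(-1)^{\operatorname{wt}(d)+d\cdot z}$ on $C'$. By (2.1), we can fix the choice so that
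$$|\langle f_t-\bar f_t,\psi\rangle|\le2n^2\Big(\sum_{C'\in T_t}\Big(\sum_{x\in C'}|\psi(x)|\Big)^2\Big)^{1/2} \tag{5.11}$$
for all $\psi=\chi_a$ and all $\psi=\theta^\sharp$ with $\theta\in\bigcup_s\Theta_s$.

**Step 5: proof of (5.7).** Suppose that all stages before $s$ have been treated, and let $\theta\in\Theta_s$. Write $z^e=\prod_{i:e_i=1}z_i$, and expand
$$(-1)^{c\cdot z}=\sum_{e\le c}(-2)^{\operatorname{wt}(e)}z^e.$$
Every $e\le c$ has a unique prefix $d$ that is a type. Grouping the terms by this prefix, and isolating the term $d=c$, gives
$$z^c=(-2)^{r-j}(-1)^{c\cdot z}-\sum_{(u,d)\prec s}(-2)^{\ell-j}\,z^d\,(-1)^{c_{\ell+1}z_{\ell+1}+\dots+c_jz_j}.$$

Multiply by $f(x)\theta(C)$ and sum over $x\in C\in J_s$. Inside these cells, (i) and (ii) show that $f_{u,d}$ equals $2(G_t+w_t)$ on $I_t$ and vanishes outside $I_t$. Therefore
$$2\langle G_s,\theta\rangle=\langle f,\theta^\sharp\rangle-2\sum_{t\prec s}\langle G_t+w_t,\theta^t\rangle .$$

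On the cells of $J_s$, the function $f$ is the sum of $f_0$ and at most $n^r$ functions $f_t$ from earlier stages. For each of these stages, $d\ne(c_1,\dots,c_\ell)$. Orthogonality of characters on each cell of $T_t$ then gives $\langle\bar f_t,\theta^\sharp\rangle=0$. For $C'\subseteq C$ we have $\sum_{x\in C'}|\theta^\sharp(x)|=2^r|\theta(C)|\,|C'|/|C|$. So (5.11) and (5.4) give $|\langle f_t,\theta^\sharp\rangle|\le2n^22^r$. Together with (5.6) and (5.9), this yields
$$2|\langle G_s,\theta\rangle|\le2n^32^r+n^r(2n^22^r+2n^2)\le Q .$$
This proves (5.7) for $s$, and the construction of $f$ is complete.

**Step 6: resiliency and the Walsh spectrum.** For every stage $t$, the function $f_{u,d}$ equals $2(G_t+w_t)$ on $I_t$ and vanishes elsewhere. By (5.8) it is $(m-\operatorname{wt}(d))$-null. So $f$ is $m$-resilient by Lemma 3.6.

Fix $a\in\mathbb F_2^n$. By (3.1) and (5.10), we have $\widehat{f_t}(a)=0$ unless $\operatorname{sp}_u(a)\ge d$. A type consists of $r$ runs of ones, possibly empty, each followed by a zero. Applying Lemma 3.2 to each run shows that at most $(32n^3)^r$ nodes $u$ satisfy this condition for a given $d$. Hence at most $n^r(32n^3)^r\le Q$ stages contribute to $\widehat f(a)$.

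Since $2^\ell\sqrt{M_t}=\sqrt N$, it follows from (3.1), (5.8) and (5.11) that each of these stages satisfies
$$|\widehat{f_t}(a)|\le2^\ell\mathcal L(w_t)+2n^22^\ell\sqrt{|T_t|}\le5Q^{-4}\sqrt N .$$
With (5.6), we conclude that
$$\mathcal L(f)\le\mathcal L(b)+(3n^3\eta+5Q^{-3})\sqrt N\le\mathcal L(b)+\sqrt N/Q .$$
Since $Q\ge e^{\Delta/250}$, the theorem follows. ∎

### 5.2 Choosing the bent function

**Lemma 5.2.** *Let $n$ be even and sufficiently large, and let $\Theta$ be a family of at most $8^n$ real functions on $\mathbb F_2^n$. Then some bent function $b$ satisfies $|\langle b,\theta\rangle|\le3n^2\|\theta\|$ for all $\theta\in\Theta$.*

*Proof.* We may assume that $\|\theta\|=1$ for all $\theta\in\Theta$. We first find a subspace $A\subseteq\mathbb F_2^n$ of dimension $n/2$ such that
$$\sum_{x\in A}|\theta(x+y)|\le n\qquad(\theta\in\Theta,\ y\in\mathbb F_2^n). \tag{5.12}$$
Choose $A$ uniformly. Any $d$ independent vectors lie in $A$ with probability at most $2^{-dn/2}$. Fix $\theta$ and $y$, and put $\psi(x)=|\theta(x+y)|$.

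The set $S=\{x:\psi(x)>2^{-n/8}\}$ has at most $2^{n/4}$ elements. So $A$ contains 20 independent elements of $S$ with probability at most $2^{-5n}$. If it does not, then $S$ contributes at most $2^{19}$ to (5.12).

Let $Z=\sum_{x\in A\setminus S}\psi(x)$ and $k=\lfloor n/8\rfloor$. Expand $Z^k$, and select in each $k$-tuple a maximal independent subfamily, of size $d$ say. The other members lie in its span. Since $\|\psi\|_1\le2^{n/2}$, we get
$$\mathbb EZ^k\le\sum_{d=0}^k\binom kd\big(2^{-n/2}\|\psi\|_1\big)^d\big(2^d2^{-n/8}\big)^{k-d}\le2^k .$$
Thus $\Pr(Z>n/2)\le(4/n)^k\le2^{-5n}$. A union bound over the at most $2^{4n}$ pairs $(\theta,y)$ gives (5.12).

Write $\mathbb F_2^n=A\oplus A'$ and $M=2^{n/2}$. Let $y\mapsto\phi_y$ be a uniform bijection from $A'$ to the characters of $A$, and let $\varepsilon_y$ be independent uniform signs. Then $b(x+y)=\varepsilon_y\phi_y(x)$ is a Maiorana-McFarland bent function.

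Put $\alpha_{y,\phi}=\sum_{x\in A}\theta(x+y)\phi(x)$. Then $|\alpha_{y,\phi}|\le n$ and $\sum_{y,\phi}\alpha_{y,\phi}^2=M$. The bijection takes $i$ prescribed values at $i$ prescribed points with probability at most $(M-i)!/M!\le(e/M)^i$. Using $\cosh t\le1+t^2$ for $|t|\le1$, we obtain
$$\mathbb Ee^{\pm\langle b,\theta\rangle/n}\le\mathbb E\prod_y\Big(1+\frac{\alpha_{y,\phi_y}^2}{n^2}\Big)\le\prod_y\Big(1+\frac e{Mn^2}\sum_\phi\alpha_{y,\phi}^2\Big)\le e^{e/n^2}\le2 .$$
Hence $\Pr(|\langle b,\theta\rangle|>3n^2)\le4e^{-3n}<8^{-n}$, and a union bound finishes the proof. ∎

### 5.3 The maximum nonlinearity of resilient functions

We can now prove the main result.

**Theorem 5.3.** *Uniformly for $0\le m\le n/2-30\sqrt n\log n$, we have*
$$L(n,m)=(1+o(1))\,2^{n/2}\qquad(n\to\infty).$$
*If moreover $n$ is even and sufficiently large, then, with $\Delta=(n-2m)^2/n$,*
$$1+e^{-2\Delta}\le\frac{L(n,m)}{2^{n/2}}\le1+e^{-\Delta/250}.$$

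*Proof.* The Walsh transform of an $m$-resilient function vanishes on at least $\binom nm\ge2^ne^{-\Delta}/(n+1)$ points. By Parseval's identity,
$$\frac{L(n,m)}{2^{n/2}}\ge1+\frac{e^{-\Delta}}{2(n+1)}\ge1+e^{-2\Delta}.$$
For even $n$, the upper bound follows from Theorem 5.1 and Lemma 5.2.

For odd $n$, let $n_0$ be the largest odd integer not exceeding $\log n$. By Theorem 2.1, there is a Boolean function $b_0$ in $n_0$ variables with $\mathcal L(b_0)=(1+o(1))2^{n_0/2}$. For $\psi\in\Theta_*$, put $\psi'(x_1)=\sum_{x_0}b_0(x_0)\psi(x_0,x_1)$. This is a function of $n-n_0$ variables, and $\|\psi'\|\le\sqrt n\,\|\psi\|$.

Since $4^n\le8^{n-n_0}$, Lemma 5.2 applies to the functions $\psi'$ and gives a bent function $b_1$. Then $b(x_0,x_1)=b_0(x_0)b_1(x_1)$ satisfies (5.1) and has $\mathcal L(b)=(1+o(1))2^{n/2}$. Theorem 5.1 completes the proof. ∎

**Corollary 5.4.** *For all sufficiently large $n$, the largest $m$ for which a strictly almost optimal $m$-resilient function in $n$ variables exists satisfies*
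$$\lfloor n/2-30\sqrt n\log n\rfloor\le m\le\lfloor n/2\rfloor-2 .$$

*Proof.* Such a function exists exactly when $L(n,m)<2^{\lfloor n/2\rfloor+1}$. Apply Theorem 5.3 and (1.1). ∎

For larger orders of resiliency, Theorem 3.4 leaves a polynomial factor undetermined.

**Open Problem 1.** Decide whether the factor $9n^2$ in Theorem 3.4 can be replaced by a constant. Decide also whether, for every $\varepsilon>0$ and all large $n$, one has $L(n,m)=2^{m+2}$ for $(1/2+\varepsilon)n\le m\le n-2$.

## 6 Conclusions

We have shown that the classical bound (1.1) gives the correct growth rate of $L(n,m)$ for every order of resiliency, and that it is asymptotically exact up to order $n/2-O(\sqrt n\log n)$. The ratio $1/4$ reached by concatenations of Maiorana-McFarland type is therefore a limitation of that method, and the true threshold for strictly almost optimal functions is $1/2$. Both results depend on partitions into flats whose directions vary. Our argument is not explicit and its constants have not been optimized. Explicit functions with these parameters remain to be found.
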